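# Rigorous bounds on the localization-delocalization transition in corner-sharing tetrahedral and other lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the highest critical disorder of the Anderson model from above. The best proven criterion for complete localization on three-dimensional lattices has been Anderson's condition $W>2e\mu\ln(W/2)$, where $\mu$ is the connective constant. We replace the prefactor $2e$ by $4$, up to a small explicit correction, on every graph of bounded degree. This is the threshold that Abou-Chacra, Anderson, and Thouless obtained for trees, and the prefactor cannot be lowered in this generality. For the corner-sharing tetrahedral lattice we gain further from the interference of paths inside a tetrahedron. We prove that all states are exponentially localized for $W\ge 62.5$, whereas the earlier criterion gives $W\ge 97$ with the same counting of walks. For the simple cubic lattice the bound drops from $100.6$ to $69$. The proofs are entirely analytical.

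## 1 Introduction

In the Anderson model [1] a random potential competes with the hopping of an electron on a lattice. In three dimensions this leads to a localization-delocalization (LD) transition, whose critical parameters are known accurately from simulations [2,3]. For the corner-sharing tetrahedral (CST) lattice, Fazileh *et al.* [4] found that the last extended states disappear at a disorder strength of about $14.5$. Puschmann, Cain, and Schreiber [5] refined this to $W_\mathrm{c}=14.474(8)$ and obtained the critical exponent $\nu=1.565(11)$. Such values are extrapolated from finite samples at selected energies. As Ref. [5] points out, the statistical analysis does not capture all systematic deviations.

Much less has been proven about the infinite system. Localization at large disorder is classical [6,7], and a recent preprint treats extended states at weak disorder on hypercubic lattices [8]. To our knowledge the best explicit bound on $W_\mathrm{c}$ is due to Schenker [9]. He proved complete localization for $W>2e$ under Anderson's original condition

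$$W>2e\,\mu\ln(W/2). \tag{1}$$

The result is stated for $\mathbb Z^d$, but the argument only counts self-avoiding walks and extends to other graphs [10].

On a tree with branching number $\mu$, Abou-Chacra, Anderson, and Thouless [11] derived the smaller threshold

$$W=4\,\mu\ln(W/2). \tag{2}$$

The gain arises because a very strong resonance at one site detunes the preceding site of a path. Bapst [12], building on Ref. [13], proved the corresponding asymptotics for trees of large degree and Lipschitz densities; see also Ref. [14]. These proofs use the exact recursion for Green functions on a tree. On a lattice with loops, other paths renormalize the hopping between two neighbors and can cancel it. The detuning is then lost.

In this work we overcome this obstacle and prove (2), with a small correction, as a localization criterion on all graphs of bounded degree. For the CST lattice we also show that detours within a tetrahedron carry a reduced weight, which gives $W_\mathrm{c}\le62.5$. What we improve is the proven range of localization. We do not sharpen the numerical values of $W_\mathrm{c}$ or $\nu$ in Ref. [5].

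Several ingredients are known. The successive removal of sites follows Refs. [1,9,10], and spectral averaging is standard [15]. Weights that depend on the self-energy were used on chains by Kunz and Souillard [16] and on trees in Refs. [11,12]. The new ingredients are a capped substitute for the triangle inequality and one-site estimates that hold for every value of the renormalized hopping.

Section 2 defines the model. Section 3 develops the estimates, and Sec. 4 derives the localization criteria and compares them for several lattices. Section 5 summarizes the results and their limits.

## 2 Anderson model and the corner-sharing tetrahedral lattice

On a connected graph in which each site has at most $D$ neighbors we consider

$$H=\sum_x v_x|x\rangle\langle x|-\sum_{x}\sum_{u\sim x}|x\rangle\langle u| .$$

The potentials $v_x$ are independent. Their densities vanish outside $[-\lambda,\lambda]$ and are bounded by $\bar\rho$. The box distribution of width $W$ has $\lambda=W/2$ and $\bar\rho=1/W$. We write $\mathbb E$ for the disorder average and $d(x,y)$ for the graph distance.

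Let $c_n$ be the supremum over starting sites of the number of self-avoiding walks with $n$ steps. The connective constant is $\mu=\lim c_n^{1/n}\le D-1$.

In the CST lattice every site belongs to two tetrahedrons, which have only this site in common. Their remaining corners are its $D=6$ neighbors.

We measure localization by the eigenfunction correlator $Q(x,y)$. This is the total variation of the spectral measure of $H$ between $|x\rangle$ and $|y\rangle$. We speak of *complete localization* if, for some $m>0$,

$$\sup_x\sum_y e^{m\,d(x,y)}\,\mathbb E\,Q(x,y)<\infty . \tag{3}$$

Since $\sup_t|\langle y|e^{-itH}|x\rangle|\le Q(x,y)$, this implies exponential dynamical localization. The RAGE theorem [15] then gives pure point spectrum almost surely. The eigenprojections satisfy $|\langle y|P_E|x\rangle|\le Q(x,y)$, so there is a complete set of exponentially decaying eigenfunctions. By $W_\mathrm{c}\le W_0$ we mean that (3) holds for the box distribution for all $W\ge W_0$.

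Let $H_\Lambda$ be the restriction of $H$ to a finite set $\Lambda$, and let $Q_\Lambda$ be its correlator. The quantity $Q(x,y)$ is the supremum of $|\langle x|f(H)|y\rangle|$ over polynomials bounded by one on $[-\lambda-D,\lambda+D]$. Hence $Q\le\liminf Q_\Lambda$ as $\Lambda$ exhausts the graph. By Fatou's lemma it suffices to bound $\mathbb E\,Q_\Lambda$ uniformly in $\Lambda$.

## 3 Methods

### 3.1 Depleted Green functions

Fix a real energy $E$ and a site $y\in\Lambda$. The Green function $G_\Lambda=(H_\Lambda-E)^{-1}$ exists almost surely for every finite $\Lambda$, and we extend it by zero outside $\Lambda$. With $|N_x\rangle=\sum_{u\sim x}|u\rangle$ we define

$$\sigma_\Lambda(x)=E+\langle N_x|G_{\Lambda\setminus x}|N_x\rangle,\qquad F_\Lambda(x)=\delta_{xy}+\langle N_x|G_{\Lambda\setminus x}|y\rangle .$$

Both are real and independent of $v_x$. The Schur complement formula reads

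$$G_\Lambda=G_{\Lambda\setminus x}+\frac{|\varphi\rangle\langle\varphi|}{v_x-\sigma_\Lambda(x)},\qquad |\varphi\rangle=|x\rangle+G_{\Lambda\setminus x}|N_x\rangle . \tag{4}$$

In particular $\langle x|G_\Lambda|y\rangle=F_\Lambda(x)/(v_x-\sigma_\Lambda(x))$.

**Lemma 1.** *For $x,y\in\Lambda$,*

$$\mathbb E\,Q_\Lambda(x,y)\le\bar\rho\int_{-\lambda-D}^{\lambda+D}\mathbb E\left[\mathbf 1\{|\sigma_\Lambda(x)|\le\lambda\}\,|F_\Lambda(x)|\right]dE .$$

*Proof.* Fix all potentials except $v_x$, and regard $\sigma=\sigma_\Lambda(x)$ and $F=F_\Lambda(x)$ as rational functions of $E$.

Let $E_0$ be an eigenvalue of $H_{\Lambda\setminus x}$. It can contribute to $Q_\Lambda(x,y)$ only if $\langle x|G_\Lambda|x\rangle=1/(v_x-\sigma)$ has a pole at $E_0$. This happens for at most one value of $v_x$.

Away from these finitely many energies, $F$ and $\sigma$ are analytic and $\sigma'\ge1$. Taking residues gives, for almost every $v_x$,

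$$Q_\Lambda(x,y)=\sum_{E:\,\sigma(E)=v_x}\frac{|F(E)|}{\sigma'(E)} .$$

All energies in the sum are eigenvalues of $H_\Lambda$, so $|E|\le\lambda+D$. Integrate over $v_x$, substitute $v_x=\sigma(E)$ on each interval of monotonicity, and average over the other potentials. ∎

Now let $x\ne y$ and abbreviate $F=F_\Lambda(x)$ and $\sigma=\sigma_\Lambda(x)$. For a neighbor $u\in\Lambda$ of $x$ put

$$F_u=F_{\Lambda\setminus x}(u),\qquad \sigma_u=\sigma_{\Lambda\setminus x}(u),\qquad g_u=\langle u|G_{\Lambda\setminus x}|y\rangle .$$

Then $F=\sum_u g_u$. We apply (4) to the set $\Lambda\setminus x$ and the site $u$, and write $z=v_u-\sigma_u$. If $F_u=0$, then $g_u=0$. Otherwise

$$g_u=\frac{F_u}{z},\qquad \sigma=\sigma_0+\frac{b^2}{z},\qquad \frac{F}{g_u}=b+cz . \tag{5}$$

Here $b=\langle N_x|\varphi\rangle$, $\sigma_0=\sigma_{\Lambda\setminus u}(x)$, and $c=\langle N_x|G_{\Lambda\setminus\{x,u\}}|y\rangle/F_u$. None of $F_u,\sigma_u,\sigma_0,b,c$ depends on $v_u$.

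The number $b$ is the renormalized hopping between $x$ and $u$. It equals one on a tree and is uncontrolled otherwise. The proof relies on the same $b$ appearing in the last two formulas of (5).

In the CST lattice we also need the part of $F$ that comes from one tetrahedron $T\ni x$,

$$F^T=F^T_\Lambda(x)=\sum_{u\in T}\langle u|G_{\Lambda\setminus x}|y\rangle .$$

For $u\in T$ the same application of (4) yields

$$\frac{F^T}{g_u}=b'+az,\qquad a=\frac{F^T_{\Lambda\setminus x}(u)}{F_u}, \tag{6}$$

where $a$ and $b'=\sum_{u'\in T}\langle u'|\varphi\rangle$ are independent of $v_u$.

### 3.2 Capped contributions

The triangle inequality $|F|\le\sum|g_u|$ is wasteful when large terms cancel, as they do at small $b$. We therefore count only terms with the same sign as $F$, and we count none of them for more than $|F|$.

Put $\varepsilon=\lambda^{-2}$ and $p(a)=\min\{1,\max\{a,0\}\}$. Define

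$$\zeta(r)=\begin{cases}\min\{1,r\},&0<r\le\lambda^2,\\0,&\text{otherwise,}\end{cases}\qquad \tilde\zeta(r,r')=\begin{cases}\min\{\zeta(r),\,r/r'\},&r,r'>0,\\0,&\text{otherwise.}\end{cases}$$

Note that $\tilde\zeta(r,r)=\zeta(r)$.

**Lemma 2.** *Let $F\neq0$ be real, and let $g_1,\dots,g_j$ be real numbers with sum $F'$. Omitting the terms with $g_i=0$,*

$$\sum_i|g_i|\,\tilde\zeta\!\left(\frac F{g_i},\frac{F'}{g_i}\right)\ge|F|\left[p\!\left(\frac{F'}F\right)-j\varepsilon\right].$$

*Proof.* After a common change of sign we have $F>0$. The claim is trivial unless $F'>0$. Let $t=\min\{1,F/F'\}$. A term with $g_i\ge\varepsilon F$ equals $\min\{F,tg_i\}$. If one of these terms equals $F$, we are done. Otherwise their sum is at least $t(F'-j\varepsilon F)\ge\min\{F,F'\}-j\varepsilon F$. ∎

### 3.3 One-site integrals

The following estimate is the core of the argument. Part (i) says that no value of $b$ or $c$ is worse than the tree case. Part (ii) gives the gain for a detour.

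**Lemma 3.** *Let $R\ge\lambda\ge12$, let $Z$ be an interval of length $2\lambda$, and let $\sigma_0,b,b',c$ be real. Put $X=\ln(\lambda R)$ and*

$$S=\{z\in Z\setminus\{0\}:|\sigma_0+b^2/z|<R\}.$$

*(i) One has*

$$\int_S\zeta(b+cz)\,\frac{dz}{|z|}\le 2X .$$

*(ii) If $\lambda\ge31$ and $a>0$, then*

$$\int_S\tilde\zeta(b+cz,\,b'+az)\,\frac{dz}{|z|}\le 2X-\ln\frac{\lambda\,p(a)}2 .$$

*Proof.* Let $f$ be either of the two functions multiplying $1/|z|$, and let $J$ be the integral. In both cases $0\le f(z)\le\zeta(b+cz)\le1$.

Define $S_\pm=\{z>0:\pm z\in S\}$, $U=S_+\cup S_-$, and $V=S_+\cap S_-$. Let $\ell$ denote the measure $dz/z$. With the excess $\delta(z)=\max\{0,f(z)+f(-z)-1\}$ we have

$$J\le\ell(U)+\int_V\delta\,d\ell . \tag{7}$$

*Step 1: the size of $S$.* Let $b\ne0$ and $B=\max\{0,-\ln|b|\}$. We claim that, for all $h>0$,

$$\ell(U)\le X+\ln5+2B, \tag{8}$$

$$\ell(U)+\ell(V)\le2X+4B, \tag{9}$$

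$$\ell(U)+\ell(V\cap(0,h))\le\max\left\{X+\ln5+2B,\ \ln\frac{2\lambda R^2h}{b^4}\right\}. \tag{10}$$

The set $S$ consists of those $z\in Z$ for which $1/z$ lies in an interval $I$ of length $2P$, where $P=R/b^2$.

Suppose first that one of $S_\pm$ is empty. Then $V$ is empty, and $U$ is empty or an interval with endpoints $0<z_1\le z_2$. From $(z_2-z_1)(1/z_1-1/z_2)\le4\lambda P$ we get

$$z_2/z_1\le2+4\lambda P\le5\lambda Re^{2B}.$$

This gives all three claims.

Otherwise $Z$ has endpoints $-\lambda_-<0<\lambda_+$ and $I$ has endpoints $-P_-<0<P_+$. Up to endpoints, $S_\pm=(1/P_\pm,\lambda_\pm)$. Hence $\ell(U)\le\ln(2\lambda\max P_\pm)\le\ln(4\lambda P)$, which gives (8). Moreover

$$\ell(U)+\ell(V)=\ln(\lambda_+\lambda_-P_+P_-)\le2\ln(\lambda P),$$

which gives (9). Finally, $\ell(V\cap(0,h))$ is zero or at most $\ln(h\min P_\pm)$. Together with $P_+P_-\le P^2$ this gives (10).

*Step 2: both parts for $b\le1/2$.* It suffices to show $J\le X+\ln24$, because

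$$X+\ln24\le X+\ln(2R)=2X-\ln(\lambda/2).$$

If $b<-1$, the numbers $b\pm cz$ are not both positive. Then $\delta=0$, and (7) and (8) give $J\le X+\ln5$.

For $-1\le b\le1/2$ put $b_+=\max\{b,0\}$. For all $s\ge0$,

$$\zeta(b+s)+\zeta(b-s)\le2b_++(1-2b_+)\min\{1,2s\}\,\mathbf 1\{s\le\lambda^2+1\}. \tag{11}$$

To check this, consider three ranges of $s$.

- For $s>\lambda^2+1$ the left side vanishes.
- For $1/2\le s\le\lambda^2+1$ its second term vanishes, and the right side equals one.
- For $s\le1/2$ the left side is at most $\max\{2b_+,b_++s\}$. This convex function is bounded by the affine right side at $s=0$ and $s=1/2$, hence in between.

Integrating (11) over $U$ with $s=|c|z$ gives

$$J\le2b_+\ell(U)+(1-2b_+)\left[1+\ln(2\lambda^2+2)\right],$$

where the first term is absent for $b\le0$. The bracket is at most $X+\ln5.5$. For $b>0$ we use (8) and $4bB\le4/e$. Thus $J\le X+\ln5.5+4/e<X+\ln24$.

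*Step 3: part (i) for $b>1/2$.* If $f(z)$ and $f(-z)$ are both positive, their sum is at most $2b$. Therefore

$$\delta\le\min\{1,2b-1\}. \tag{12}$$

For $b\ge1$ the claim follows from (7) and (9). For $1/2<b<1$ we combine (8) and (9) with the weights $2-2b$ and $2b-1$. Since $bB\le1-b$,

$$J\le2bX+2(1-b)\ln5+4bB\le2X-2(1-b)(X-\ln5-2).$$

The last bracket is positive because $X\ge\ln144$.

*Step 4: part (ii) for $b>1/2$.* The excess vanishes unless both numbers $b'\pm az$ are positive. If $b'\le0$, then $\delta=0$, and (8) gives $J\le X+\ln20$, which suffices as in Step 2.

Let $b'>0$. Wherever $\delta(z)>0$ we have $z<b'/a$ and

$$\delta(z)\le\min_\pm f(\pm z)\le\min_\pm\frac{b\pm cz}{b'\pm az}\le\frac b{b'} .$$

With (12) this shows $\delta\le\theta:=\min\{1,\,2b-1,\,b/b'\}$. It also shows that $\delta(z)=0$ for $z\ge h:=b/(\theta\,p(a))$.

Let $Y=\ln(2\lambda R^2/p(a))$ be the asserted bound. Since $R\ge31$,

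$$Y-X-\ln5\ge\ln(2R/5)>5/2 .$$

The right side of (10) is thus at most $Y+\ln(1/\theta)+3B$. Combining (8) and (10) with the weights $1-\theta$ and $\theta$ gives

$$J\le Y-\tfrac52(1-\theta)+\theta\ln(1/\theta)+(2+\theta)B .$$

We have $\theta\ln(1/\theta)\le(1-\theta^2)/2$. Also $\min\{b,1\}\ge(1+\theta)/2$, so $B\le(1-\theta)/(1+\theta)$. Hence

$$J\le Y-(1-\theta)\left[\frac32-\frac{1+\theta}2-\frac1{1+\theta}\right]\le Y,$$

because $s/2+1/s\le3/2$ for $1\le s\le2$. ∎

### 3.4 Weight function

To carry the detuning from one step to the next we use the weight

$$w_\kappa(\tau)=\begin{cases}1,&|\tau|\le\lambda,\\[2pt] \min\left\{1,\ \dfrac1\kappa\ln\dfrac{|\tau|+\lambda}{|\tau|-\lambda}\right\},&|\tau|>\lambda.\end{cases}$$

Let $\Phi(s)=\frac12\big(s+\sqrt{s^2+2\pi^2}\big)$ be the positive solution of $\kappa=s+\pi^2/(2\kappa)$. With $\Delta=\ln(\lambda/2)$ we set

$$\kappa_0=\Phi(4\ln\lambda),\qquad\kappa_2=\Phi(4\ln\lambda-\Delta),\qquad\kappa_1=\kappa_2+\frac{\lambda\Delta}{\lambda-2}, \tag{13}$$

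and $k(a)=\kappa_1(1-p(a))+\kappa_2\,p(a)$.

**Lemma 4.** *Let $\tau,\sigma_0,a,b,b',c$ be real and $Z=[-\lambda-\tau,\lambda-\tau]$. For $\lambda\ge12$,*

$$\int_Z w_{\kappa_0}\!\left(\sigma_0+\frac{b^2}z\right)\zeta(b+cz)\,\frac{dz}{|z|}\le\kappa_0\,w_{\kappa_0}(\tau). \tag{14}$$

*For $\lambda\ge31$,*

$$\int_Z w_{\kappa_2}\!\left(\sigma_0+\frac{b^2}z\right)\tilde\zeta(b+cz,b'+az)\,\frac{dz}{|z|}\le k(a)\,w_{\kappa_2}(\tau). \tag{15}$$

*Proof.* Let $\kappa$ stand for $\kappa_0$ or $\kappa_2$. If $w_\kappa(\tau)<1$, the integral is at most $\int_Zdz/|z|=\kappa\,w_\kappa(\tau)$. This suffices, since $k(a)\ge\kappa_2$. It remains to bound the two integrals by $\kappa_0$ and $k(a)$.

The weight is a mixture of sharp cutoffs,

$$w_\kappa(s)=\int_0^1\mathbf 1\{|s|<R_t\}\,dt,\qquad R_t=\lambda\coth(\kappa t/2).$$

From $\int_0^\infty\ln\coth s\,ds=\pi^2/8$ we obtain

$$\int_0^12\ln(\lambda R_t)\,dt\le4\ln\lambda+\frac{\pi^2}{2\kappa}. \tag{16}$$

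For $\kappa=\kappa_0$ the right side equals $\kappa_0$, so Lemma 3(i) gives (14).

For $\kappa=\kappa_2$ the right side of (16) equals $\kappa_2+\Delta$. Write $p=p(a)$. Using $\tilde\zeta\le\zeta$ and both parts of Lemma 3, the integral in (15) is at most

$$\kappa_2+\Delta-\ln\max\{1,\lambda p/2\}.$$

The logarithm is at least $\Delta(\lambda p-2)/(\lambda-2)$. This is trivial for $p\le2/\lambda$ and follows from concavity for $2/\lambda\le p\le1$. Inserting it gives exactly $k(a)$. ∎

## 4 Results

We begin with general graphs. Sums over $\gamma:x\to y$ run over self-avoiding walks, $|\gamma|$ is the number of steps, and $C=2(\lambda+D)\bar\rho$.

**Theorem 1.** *Let $\lambda\ge12$ and $\lambda^2>D$, and put $K_0=\bar\rho\,\kappa_0/(1-D/\lambda^2)$. Then*

$$\mathbb E\,Q(x,y)\le C\sum_{\gamma:x\to y}K_0^{|\gamma|}.$$

*If $\mu K_0<1$, complete localization (3) holds for every $0<m<-\ln(\mu K_0)$.*

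*Proof.* Let $M_\Lambda(x)=\mathbb E[w_{\kappa_0}(\sigma_\Lambda(x))\,|F_\Lambda(x)|]$. Then $M_\Lambda(y)\le1$. For $x\ne y$, Lemma 2 with $F'=F$ gives

$$(1-D\varepsilon)|F|\le\sum_u|g_u|\,\zeta(F/g_u).$$

Multiply by $w_{\kappa_0}(\sigma)$ and average. In the term belonging to $u$ we integrate over $v_u$ first. By (5) and (14) this integral is at most $\bar\rho\,\kappa_0\,w_{\kappa_0}(\sigma_u)|F_u|$. Therefore

$$M_\Lambda(x)\le K_0\sum_{u\in\Lambda,\;u\sim x}M_{\Lambda\setminus x}(u).$$

Each step removes a site, so the iteration terminates. It yields $M_\Lambda(x)\le\sum_\gamma K_0^{|\gamma|}$ for all $E$ and $\Lambda$. Since $w_{\kappa_0}=1$ on $[-\lambda,\lambda]$, Lemma 1 gives the bound on the correlator. Finally $d(x,y)\le|\gamma|$, so the sum in (3) is at most $C\sum_nc_n(K_0e^m)^n$. ∎

Since $\Phi(s)\le s+\pi^2/(2s)$, a sufficient condition for the box distribution with $W\ge24$ is

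$$W>\mu\left[4\ln\frac W2+\frac{\pi^2}{8\ln(W/2)}\right]+\frac{4D}W . \tag{17}$$

This is (2) with the correction mentioned in Sec. 1.

The prefactor in Theorem 1 is optimal. Consider a regular tree with branching number $N$, a fixed Lipschitz density $\rho_0$ supported in $[-1,1]$, and hopping $t=g/(N\ln N)$. Bapst [12, Theorem 1] proved that if $4g\max\rho_0>1$ and $N$ is large, there is almost surely some continuous spectrum. In our units $\lambda=1/t$, $\bar\rho=t\max\rho_0$, and $\mu=N$. Thus $\mu K_0\to4g\max\rho_0$ as $N\to\infty$. The condition $\mu K_0<1$ therefore cannot be relaxed to $\mu K_0<1+\eta$ for any fixed $\eta>0$.

A particular lattice can allow more. In the CST lattice we split a walk into *runs*, that is, maximal sequences of consecutive steps in the same tetrahedron. Let $r(\gamma)$ be the number of runs.

**Theorem 2.** *On the CST lattice let $\lambda\ge31$, and put $K_i=\bar\rho\,\kappa_i/(1-6/\lambda^2)$ for $i=1,2$. Then*

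$$\mathbb E\,Q(x,y)\le C\sum_{\gamma:x\to y}K_1^{\,r(\gamma)}K_2^{\,|\gamma|-r(\gamma)} . \tag{18}$$

*Complete localization holds if*

$$q:=3K_1\left(1+2K_2+2K_2^2\right)<1 . \tag{19}$$

*For the box distribution this is the case for all $W\ge62.5$.*

*Proof.* Let $T\ni x$ be a tetrahedron with at least one corner outside $\Lambda$. Define

$$M_\Lambda(x,T)=\mathbb E\left[w_{\kappa_2}(\sigma_\Lambda(x))\,|F_\Lambda(x)|\;k\!\left(F^T_\Lambda(x)/F_\Lambda(x)\right)\right],$$

where the integrand is zero if $F_\Lambda(x)=0$. Clearly $M_\Lambda(y,T)\le\kappa_1$.

Let $x\ne y$, and let $T'$ be the other tetrahedron at $x$. Then $F=F^T+F^{T'}$, and hence $p(F^T/F)+p(F^{T'}/F)=1$. For a neighbor $u\in\Lambda$ let $T_u\in\{T,T'\}$ be the tetrahedron that contains it, and set

$$A_u=|g_u|\,\tilde\zeta\big(F/g_u,\;F^{T_u}/g_u\big).$$

Integrating over $v_u$ first and using (5), (6), and (15), we find

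$$\mathbb E[w_{\kappa_2}(\sigma)A_u]\le\bar\rho\,M_{\Lambda\setminus x}(u,T_u). \tag{20}$$

Within $\Lambda$ the site $x$ has at most two neighbors in $T$ and at most three in $T'$. Applying Lemma 2 to each tetrahedron gives

$$|F|\left[k(F^T/F)-\varepsilon(2\kappa_2+3\kappa_1)\right]\le\kappa_2\sum_{u\in T}A_u+\kappa_1\sum_{u\in T'}A_u .$$

By (13),

$$3(\kappa_1-\kappa_2)=3\Delta+\frac{6\Delta}{\lambda-2}\le3\Delta+4\ln2\le\kappa_2 .$$

Hence $2\kappa_2+3\kappa_1\le6\kappa_2\le6k(F^T/F)$. Together with (20) this yields

$$M_\Lambda(x,T)\le K_2\sum_{u\in T}M_{\Lambda\setminus x}(u,T)+K_1\sum_{u\in T'}M_{\Lambda\setminus x}(u,T'), \tag{21}$$

where all sums are restricted to $\Lambda\setminus x$.

At the initial site both tetrahedrons may lie in $\Lambda$. There Lemma 2 gives $(1-6\varepsilon)|F|\le\sum_uA_u$, and (20) still holds. Thus

$$\mathbb E[w_{\kappa_2}(\sigma)|F|]\le\frac{\bar\rho}{1-6\varepsilon}\sum_uM_{\Lambda\setminus x}(u,T_u).$$

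We now iterate (21). The initial factor $\bar\rho/(1-6\varepsilon)$ and the final factor $\kappa_1$ combine to $K_1$. An intermediate site contributes $K_1$ if a new run starts there, and $K_2$ otherwise. Lemma 1 then gives (18).

A run has one, two, or three steps. Given its first site and its tetrahedron, there are at most $3$, $6$, and $6$ such runs, so their total weight is at most $q$. The tetrahedron is determined for every run except the first, which has two choices. The total weight of all walks from $x$ is therefore at most $1+2\sum_{r\ge1}q^r$. If $q<1$, the sum stays finite when $K_1$ and $K_2$ are multiplied by $e^m$ with small $m>0$. This proves (3).

For the box distribution $K_1$ and $K_2$ decrease with $\lambda$. Indeed, $\Phi(s)/s$ decreases with $s$, while $\ln(2\lambda^3)/\lambda$, $\Delta/(\lambda-2)$, and $(1-6/\lambda^2)^{-1}$ decrease for $\lambda\ge31$. It therefore suffices to check $W=62.5$. There

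$$\ln\lambda<3.44202,\qquad\kappa_2<11.451,\qquad\kappa_1<14.388,\qquad W(1-6/\lambda^2)=62.116 .$$

Hence $K_1<0.2317$, $K_2<0.1844$, and $q<0.999$. ∎

Table 1 compares the criteria. Counting runs with equal weights $t$ shows that $\mu\le1/t$ on the CST lattice whenever $3t(1+2t+2t^2)<1$. This gives $\mu\le4.592$. For the simple cubic (sc) lattice we use the rigorous bound $\mu\le4.72$ quoted in Ref. [9]. For the body-centered (bcc) and face-centered (fcc) cubic lattices we use $\mu\le D-1$.

Like $K_1$ and $K_2$, the constant $K_0$ decreases with $W$. At the four values listed under Theorem 1 it is below $0.2160$, $0.2113$, $0.1420$, and $0.0907$, respectively. Thus $\mu K_0<1$ in each case.

**Table 1.** Upper bounds on $W_\mathrm{c}$ for the box distribution, rounded up. The last column lists the simulation results obtained or quoted in Ref. [5].

| Lattice | Bound on $\mu$ | Criterion (1) | Theorem 1 | Theorem 2 | Simulation |
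|---|---|---|---|---|---|
| CST | 4.592 | 97 | 67 | **62.5** | 14.474(8) |
| sc | 4.72 | 100.6 | **69** | – | 16.53 |
| bcc | 7 | 169 | **117** | – | 20.81 |
| fcc | 11 | 300 | **208** | – | 26.73 |

Better bounds on $\mu$ would lower both the entries for (1) and those for Theorem 1. On the CST lattice, however, even the exact $\mu$ would not bring (1) down to Theorem 2.

To see this, note that each tetrahedron has two lower and two upper corners with respect to a cubic axis. Consider walks whose runs all start at a lower corner and end at an upper corner. Consecutive tetrahedrons of such a walk share one site and the others are disjoint, so the walk is self-avoiding. The generating function of one run is $2t(1+2t+2t^2)$, which exceeds one at $t=0.29$. Hence $\mu\ge1/0.29$, and (1) fails for all $2e<W\le65$.

## 5 Conclusion

We proved that the tree threshold (2), in the corrected form (17), guarantees complete localization on every graph of bounded degree. This improves the criterion of Anderson and Schenker by the asymptotic factor $e/2$. The comparison with trees shows that no further constant factor can be gained for all graphs at once.

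On the CST lattice a step that continues within a tetrahedron has the reduced weight $K_2$, and $K_2/K_1\to3/4$ at large disorder. This yields $W_\mathrm{c}\le62.5$, a statement about all energies of the infinite system that needs no scaling assumption. The gain agrees qualitatively with the suggestion of Ref. [5] that loops of length three favor localization.

The bound remains about $4.3$ times the numerical value. Our one-site estimates assume the worst environment at each step, and on the CST lattice they draw no benefit from loops that pass through several tetrahedrons. The method gives neither a lower bound on $W_\mathrm{c}$ nor information on $\nu$.
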